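# Unboundedness in the minimal model program

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the minimal model programs starting from a single smooth projective variety need not stay in a bounded family. In every dimension at least four, there is a rational variety whose minimal model programs end with Mori fibre spaces of infinitely many homotopy types. The intermediate models can be unbounded in every dimension at least three and every non-maximal Kodaira dimension. Moreover, the flips of one terminal threefold can have infinitely many inequivalent cubic forms.

## 1. Introduction

All varieties are complex, and projective unless the context is local.

The minimal model program (MMP) simplifies a smooth variety $X$ by divisorial contractions and flips, with the aim of reaching a minimal model or a Mori fibre space. At each step one chooses an extremal ray, possibly among infinitely many. Let $\mathcal S(X)$ be the set of varieties that can be reached from $X$ by finitely many divisorial contractions and flips of the $K_X$-MMP. We consider three questions.

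*(1) Do the Mori fibre spaces obtained from $X$ form a bounded family?*

*(2) Is $\mathcal S(X)$ bounded?*

*(3) Does a threefold flip change the cubic form on $H^2$ in only finitely many ways?*

The known positive results on boundedness mostly require bigness. Martinelli, Schreieder and Tasin [MST] proved that minimal models of general type with bounded volume are bounded. Han, Qi and Zhuang [HQZ] bounded the singularities and the fibres occurring in all MMPs on a given variety of general type. They also showed that an individual MMP terminates exactly when its steps form a bounded family, so Question (2) asks for a uniform version of termination.

Without bigness, finiteness fails for *marked* models. A rational surface can have infinitely many marked Mori fibre spaces [Has, Example 8.4], and Lesieutre [L1] found a non-uniruled terminal threefold with infinitely many flipping rays. These examples do not answer the questions above: the models of the surface are bounded, and Lesieutre's flips are permuted by automorphisms.

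We answer all three questions in the negative.

**Mori fibre spaces.** Boundedness fails even for $\mathbb P^1$-bundles over a fixed base.

**Theorem 1.1.** *For every $n\ge4$ there exist a smooth projective rational variety $X$ of dimension $n$ and a variety $T$ with the following property. For each $k\ge1$, some MMP on $X$ ends with a $\mathbb P^1$-bundle $Y_k\to T$, and the $Y_k$ have infinitely many homotopy types. In particular, they do not form a bounded family.*

**Intermediate models.** Here unboundedness starts in dimension three.

**Theorem 1.2.** *Let $n\ge3$ and $\kappa\in\{-\infty,0,\dots,n-1\}$. Then there is a smooth projective variety $X$ of dimension $n$ and Kodaira dimension $\kappa$ such that $\mathcal S(X)$ is not bounded. If $\kappa\le n-2$, we can arrange that $\mathcal S(X)$ contains infinitely many homotopy types.*

This range of $(n,\kappa)$ is optimal, see Proposition 2.1.

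**Cubic forms.** In their work on Chern numbers, Cascini and Tasin [CT] controlled the cubic form of a threefold under divisorial contractions, assuming that its discriminant is non-zero. Cascini and Chen [CC] studied the corresponding finiteness problem for flips and obtained a partial solution. Bisi, Cascini and Tasin [BCT] point to flips and to discriminant zero as the cases still to be understood. We show that there is no finiteness in general, even when the threefold itself is fixed.

**Theorem 1.3.** *For each $\kappa\in\{-\infty,0,1\}$ there is a projective $\mathbb Q$-factorial terminal threefold $X$ of Kodaira dimension $\kappa$, with flips $X\dashrightarrow X_k$ for $k\ge1$, such that the cubic forms on the lattices $H^2(X_k,\mathbb Z)/\mathrm{torsion}$ lie in infinitely many equivalence classes.*

The cubic forms in these examples have discriminant zero.

## 2. Further results and remarks

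**Sharpness.** The cases excluded from Theorem 1.2 are covered by known results. The next proposition is not used elsewhere in the paper.

**Proposition 2.1.** *Let $X$ be a smooth projective variety. If $\dim X\le2$, then $\mathcal S(X)$ is bounded. If $X$ is of general type, then $\mathcal S(X)$ is finite.*

*Proof.* Let $X$ be a surface. If $\kappa(X)\ge0$, each member of $\mathcal S(X)$ lies between $X$ and its unique minimal model, so there are finitely many.

Otherwise each member is obtained by at most $\rho(X)$ blowups from $\mathbb P^2$ or from a $\mathbb P^1$-bundle over a curve determined by $X$. By [Hao], irreducible curves of bounded genus on $X$ have self-intersection bounded from below. Hence so do the sections of these bundles, and the bundles form a bounded family.

Now let $X$ be of general type. For $X'\in\mathcal S(X)$ write $K_{X'}\sim_{\mathbb Q}H+\Delta$ with $H$ ample and $\Delta\ge0$. For small $\epsilon>0$, the cone theorem applied to $K_{X'}+\epsilon\Delta+\epsilon H$ shows that $X'$ has finitely many negative extremal rays. Every MMP on $X$ terminates: see [HLZ] in dimension at most five, and the preprint [Has], on klt pairs with big boundary, in general. König's lemma now gives finiteness, as in [HLZ]. ∎

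**Remaining cases.** We do not know the answer to Question (1) in dimension three. Also, in each of our examples the unbounded varieties are isomorphic to each other in codimension one. Boundedness up to such isomorphisms is not decided here.

**The method.** We start with a threefold $W$ and an automorphism $\gamma$ under which a flipping curve has infinite orbit. This is a variant of Lesieutre's construction [L1], which builds on an example of Oguiso and Truong [OT].

We then destroy the symmetry away from the flipping curves, by blowing up a curve or by taking a projective bundle. Blowups are used to cut down automorphism groups in, for example, [L2]. All the flips survive, and their targets now record the relative position of two curve classes. We distinguish the targets by the singularities of their intersection forms modulo primes.

**Plan of the paper.** Section 3 contains a criterion for a family of integral forms to have infinitely many equivalence classes. In Section 4 we construct $W$ and compute on its flip. The theorems are proved in Section 5.

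## 3. Preliminaries

We use the terminology of [KM].

### 3.1. Bounded families and resolutions

A set of varieties is *bounded* if its members are fibres of one projective morphism between schemes of finite type. Such varieties carry very ample divisors of bounded degree. They have finitely many homeomorphism types, because a morphism is topologically locally trivial over a dense open subset of its base [Ve].

**Lemma 3.2.** *Let $Y$ be a projective $\mathbb Q$-factorial terminal variety and $X\to Y$ a projective resolution. Then $Y\in\mathcal S(X)$.*

*Proof.* By [BCHM], an MMP on $X$ over $Y$ with scaling ends with a model $Y'$ on which $K_{Y'}$ is nef over $Y$. As $Y$ is terminal, the negativity lemma shows that $Y'\to Y$ is small. As $Y$ is $\mathbb Q$-factorial, it is an isomorphism. ∎

### 3.3. Integral forms

An *integral form* on a lattice $M$ is a homogeneous polynomial on $M$ with integer coefficients. Two forms are *equivalent* if an isomorphism of lattices identifies them up to sign.

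A variety $Y$ of dimension $n$ has the form $\Phi_Y(x)=x^n$ on $H^2(Y,\mathbb Z)/\mathrm{torsion}$. Its equivalence class is a homotopy invariant. If $H^1(Y,\mathbb Q)=0$, then for any variety $V$ the Künneth formula gives
$$\Phi_{Y\times V}=\binom{n+\dim V}{n}\Phi_Y\Phi_V. \tag{3.1}$$

Let $\Phi$ be a form on $M\otimes K$, where $K$ is a field. Its *singular locus* is the common zero set of its partial derivatives in $M\otimes\overline K$. We write $\sigma(\Phi)$ for the codimension of the linear span of this locus.

The existence of a given number of linearly independent singular points is a constructible condition, over $\mathbb Z$, on the coefficients of $\Phi$. So if $K$ is a number field, then $\sigma(\Phi\bmod\mathfrak p)=\sigma(\Phi)$ for all but finitely many primes $\mathfrak p$.

**Lemma 3.4.** *Let $\Phi_s$ be a form on a lattice $M$ with coefficients in $\mathbb Q[s]$. Assume that*

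- *for each integer $k\ge1$, the form $\Phi_k$ is non-zero and integral, and $\sigma(\Phi_k)=\sigma_0$ is independent of $k$, and*
- *there is an algebraic number $\theta$ with $\sigma(\Phi_\theta)\ne\sigma_0$.*

*Then for any non-zero integral form $\Psi$ on a lattice $M'$, the forms $\Phi_k\Psi$ on $M\oplus M'$ lie in infinitely many equivalence classes. In particular, so do the $\Phi_k$.*

*Proof.* Regard $\Phi_s$ as a form on $M\oplus M'$. This does not change $\sigma$. Suppose the $\Phi_k\Psi$ lie in finitely many classes. A non-zero integral polynomial has finitely many divisors, so the $\Phi_k$ also lie in finitely many classes. Hence there is $p_0$ such that
$$\sigma(\Phi_k\bmod p)=\sigma_0$$
for all $k\ge1$ and all primes $p>p_0$.

The field $\mathbb Q(\theta)$ has infinitely many primes $\mathfrak p$ whose residue field is a prime field $\mathbb F_p$. Choose one with $p>p_0$ such that $\theta$ and the coefficients of $\Phi_s$ are $\mathfrak p$-integral and $\sigma(\Phi_\theta\bmod\mathfrak p)=\sigma(\Phi_\theta)$. Pick an integer $k\ge1$ congruent to $\theta$ modulo $\mathfrak p$. Then $\Phi_k$ and $\Phi_\theta$ have the same reduction, a contradiction. ∎

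## 4. A threefold with infinitely many flips

### 4.1. Construction

Let $E=\mathbb C/\mathbb Z[i]$ and $A=E\times E$. Fix $m\in\{1,4,8\}$ and a polynomial $g$ of degree $m$ with simple roots. Let $C$ be the smooth projective curve given by $w^4=g(x)$. The cyclic group $G$ of order four acts on $A\times C$, its generator acting on $A$ by multiplication by $i$ and on $C$ by $w\mapsto iw$. Put
$$\overline W=(A\times C)/G.$$

The action is free outside a finite set. Over each root of $g$, the variety $\overline W$ has four points of type $\frac14(1,1,1)$. Its other singularities are of type $\frac12(1,1,1)$ or, when $m=1$, of type $\frac14(1,1,3)$. These two types are terminal.

Let $\nu\colon W\to\overline W$ be the blowup of the points of type $\frac14(1,1,1)$. Then $W$ is $\mathbb Q$-factorial and terminal. The exceptional divisors $P_1,\dots,P_{4m}$ are planes with normal bundle $\mathcal O(-4)$, and
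$$K_W=\nu^*K_{\overline W}-\tfrac14\sum P_j.$$
Let $L_j$ be a line in $P_j$.

Let $F$ be the fibre class of $W\to C/G=\mathbb P^1$. We fix a point of $C$ with trivial stabiliser and use it to identify one fibre with $A$. Classes of curves will be viewed as linear functions on $H^2$. In this way each $\zeta\in\mathrm{NS}(A)\otimes\mathbb C$ gives a curve class on $W$. Let $f$ be the class of $E\times\{0\}\subset A$.

**Lemma 4.2.** *We have $H^1(W,\mathbb Q)=0$. If $m=1$, then $W$ is rational. If $m=4$, then $\kappa(W)=0$. If $m=8$, then $\kappa(W)=1$ and $K_W-2F$ is $\mathbb Q$-linearly equivalent to an effective divisor.*

*Proof.* The first claim holds because $H^1(A\times C,\mathbb Q)^G=0$.

The surface $A/G$ has irregularity zero, torsion canonical class, and non-canonical singularities of type $\frac14(1,1)$. Its resolution therefore has Kodaira dimension $-\infty$ and is rational. If $m=1$, then $W$ is birational to $(A\times\mathbb A^1)/G$, which is generically a line bundle over $A/G$. So $W$ is rational.

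If $m\in\{4,8\}$, then $K_{\overline W}\sim_{\mathbb Q}(\frac{3m}4-2)F$. The fibre of $W$ over a root $a$ of $g$ is $4S_a$ plus four of the planes $P_j$, where $S_a$ is a prime divisor. Thus
$$K_W\sim_{\mathbb Q}\Big(\frac m2-2\Big)F+\sum_aS_a.$$
This gives the remaining claims, since no $S_a$ supports a whole fibre. ∎

### 4.3. The flips

Let $o_1=0$ and $o_2=\frac{1+i}2$ be the fixed points of $G$ on $E$. Fix a point $c\in C$ over a root of $g$, and let $\ell\subset W$ be the birational transform of the image of $E\times\{0\}\times\{c\}$. Number the planes so that $P_1,P_2$ lie over $(o_1,0,c),(o_2,0,c)$. Then $P_1\cdot\ell=P_2\cdot\ell=1$, and $\ell$ misses the other planes. Hence
$$K_W\cdot\ell=-\tfrac12,\qquad f=4\ell+L_1+L_2. \tag{4.1}$$

**Proposition 4.4.** *The curve $\ell$ is the exceptional locus of a flipping contraction $W\to V$. If $W\dashrightarrow W^+$ is the flip, there is an isomorphism $y\mapsto y^+$ from $H^2(W,\mathbb Q)$ to $H^2(W^+,\mathbb Q)$, given on divisors by birational transform, such that*
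$$(y^+)^3=y^3-4(y\cdot\ell)^3. \tag{4.2}$$

*Proof.* *Step 1. We contract $\ell$.* Consider the morphism $W\to(E\times C)/G$ which forgets the first factor of $A$. A fibre which misses the planes is an irreducible curve with class proportional to $f$. Any other fibre consists of two planes and a curve $\ell'$ meeting each of them once, with $4\nu_*\ell'=\nu_*f$. The curve $\ell$ is one of these $\ell'$. So the relative cone of curves is generated by $f$, the $L_j$, and the finitely many $\ell'$.

Take a $\mathbb Q$-divisor $H$ on $\overline W$ with $\nu^*H\cdot f=8$. The divisor
$$\nu^*H-P_1-P_2-\tfrac12\sum_{j>2}P_j$$
has degree zero on $\ell$ and positive degree on every other irreducible curve in a fibre. Thus $\ell$ spans an extremal ray containing no other curve. By (4.1) and the relative contraction theorem, it can be contracted.

*Step 2. We identify the flip.* The curve $E\times\{0\}\times\{c\}$ has a neighbourhood which is the product of $E$ and two discs, and the generator of $G$ acts on both discs by $i$. After blowing up the two fixed points, a neighbourhood of its birational transform is a neighbourhood of the zero section of $\mathcal O_E(-o_1-o_2)^{\oplus2}$.

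The group $G$ acts trivially on the fibres over $o_1,o_2$. The stabiliser of each of the other two $2$-torsion points acts on the fibre by $-1$. So near $\ell$, the variety $W$ is analytically the total space of $\mathcal O(-1)^{\oplus2}$ over the orbifold $\mathbb P(1,2)$, where $\deg\mathcal O(1)=\frac12$.

The flip is therefore the toric flip with weights $(1,2,-1,-1)$, known as Francia's flip [Fr]. There are blowups $p\colon\widetilde W\to W$ and $q\colon\widetilde W\to W^+$ with a common exceptional divisor $\Theta=\mathbb P(1,2)\times\mathbb P^1$. Its normal bundle is $\mathcal O(-1,-1)$, and $p,q$ restrict to the two projections.

*Step 3. We compare the cubic forms.* Put $t=y\cdot\ell$. Then $p^*y|_\Theta=\mathcal O(2t,0)$, so $p^*y+2t\Theta$ is trivial on the fibres of $q$. Define $y^+$ by $q^*y^+=p^*y+2t\Theta$. This gives the required isomorphism. Since
$$(p^*y)^2\cdot\Theta=0,\qquad p^*y\cdot\Theta^2=-t,\qquad\Theta^3=1,$$
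we get $(y^+)^3=y^3-12t^3+8t^3$. ∎

The automorphism $(z_1,z_2)\mapsto(z_1,z_2+2z_1)$ of $A$ commutes with $G$ and fixes every $2$-torsion point. It induces an automorphism $\gamma$ of $W$ over $\mathbb P^1$ preserving each $P_j$. Put
$$\ell_k=\gamma^{-k}(\ell),\qquad f_k=\gamma^{-k}_*f.$$
On $A$ we have $f_k^2=0$ and $f\cdot f_k=4k^2$.

Let $W\to V_k$ be the contraction of $\ell_k$ and $W_k^+$ its flip. Then $\gamma^k$ induces an isomorphism $W_k^+\simeq W^+$. All the $\ell_k$ lie in one fibre of $W\to\mathbb P^1$, which is disjoint from $A$.

### 4.5. Square roots of curve classes

From now on we identify $H^2(W^+,\mathbb C)$ with $H^2(W,\mathbb C)$.

**Lemma 4.6.** *Let $\zeta\in\mathrm{NS}(A)\otimes\mathbb C$.*

1. *Suppose $y\in H^2(W^+,\mathbb C)$ satisfies $y^2=\zeta$ on $W^+$. Put $\alpha=y|_A$, and assume that $\alpha\ne0$ or $m=1$. Then there are $\lambda,t\in\mathbb C$ such that, on $A$,*
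$$\alpha^2=0,\qquad\lambda\alpha=\zeta+t^2f,\qquad\alpha\cdot f\in\{0,4t,8t\}.$$
2. *Suppose $\alpha\in\mathrm{NS}(A)\otimes\mathbb C$ and $\lambda,t\in\mathbb C$ satisfy*
$$\alpha^2=0,\qquad\lambda\alpha=\zeta+t^2f,\qquad\alpha\cdot f=4t.$$
*Then there is $y\in H^2(W^+,\mathbb C)$ with $y^2=\zeta$ and $y|_A=\alpha$.*

*Proof.* Write $y=\nu^*\bar y+\sum a_jP_j$ and put $t=y\cdot\ell$. By (4.1),
$$t=\tfrac14\,\alpha\cdot f+a_1+a_2. \tag{4.3}$$
By (4.2), the equation $y^2=\zeta$ on $W^+$ is equivalent to the equation
$$y^2=\zeta+4t^2\ell=\zeta+t^2(f-L_1-L_2)$$
on $W$. Since $P_j^2=-4L_j$, this in turn is equivalent to
$$\bar y^2=\zeta+t^2f,\qquad4a_1^2=4a_2^2=t^2,\qquad a_j=0\ \text{ for }j>2. \tag{4.4}$$

(1) Equations (4.3) and (4.4) give $\alpha\cdot f\in\{0,4t,8t\}$. Let $\omega\in H^2(C)$ be the class of a point. Write the pullback of $\bar y$ to $A\times C$ as $\alpha+\beta+b\omega$, with $\beta\in H^1(A)\otimes H^1(C)$. The Künneth components of the first equation of (4.4) are
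$$\alpha^2=0,\qquad\alpha\beta=0,\qquad\beta^2+2b\,\alpha\omega=4(\zeta+t^2f)\,\omega.$$

It remains to see that $\beta^2$ is a multiple of $\alpha\omega$. If $m=1$, then $\beta=0$. If $\alpha\ne0$, then $\alpha^2=0$ implies $\alpha=e_1\wedge e_2$ for independent $e_1,e_2\in H^1(A,\mathbb C)$. Then $\alpha\beta=0$ forces $\beta\in\langle e_1,e_2\rangle\otimes H^1(C)$, and the claim follows.

(2) The group $G$ acts trivially on $H^{1,1}(A)$, so $\alpha$ defines a class on $\overline W$. The pullback of $F$ to $A\times C$ is $4\omega$. Thus
$$y=\nu^*\alpha+\tfrac\lambda2F+\tfrac t2(P_1-P_2)$$
satisfies (4.3) and (4.4). ∎

## 5. Unboundedness of models

### 5.1. Blowups

Fix a smooth ample curve $Z\subset A$, and let $X$ be the blowup of $W$ along $Z$. Since $Z$ misses $\ell_k$, the morphism $X\to\mathrm{Bl}_ZV_k$ is a flipping contraction. Its flip is
$$X_k=\mathrm{Bl}_ZW_k^+\simeq\mathrm{Bl}_{\gamma^k(Z)}W^+.$$

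**Proposition 5.2.** *For each $m\in\{1,4,8\}$, the cubic forms of the $X_k$ belong to a family satisfying the assumptions of Lemma 3.4.*

*Proof.* *Step 1. We compute the forms.* Let $\zeta_k\in\mathrm{NS}(A)$ be the class of $\gamma^k(Z)$. As $\gamma$ acts unipotently on $\mathrm{NS}(A)$, this class is a polynomial in $k$. So $\zeta_s$ makes sense for every $s\in\mathbb C$. Put
$$d=Z^2=\zeta_s^2>0,\qquad e(s)=\zeta_s\cdot f.$$
For integers $k$ we have $e(k)=Z\cdot f_k>0$. The polynomial $e$ is not constant, because $Z$ is ample and the $f_k$ are distinct effective classes.

Let $R$ be the exceptional divisor of $X_k\to W^+$. Then $H^2(X_k,\mathbb Z)=H^2(W^+,\mathbb Z)\oplus\mathbb ZR$. The cubic form of $X_k$ is the value at $s=k$ of
$$\Phi_s(y+uR)=y^3-3u^2\,y\cdot\zeta_s-du^3.$$

The part of the singular locus lying in the hyperplane $u=0$ is given by $y^2=0$, so it does not depend on $s$. There is a singular point outside this hyperplane exactly when the system
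$$y^2=\zeta_s,\qquad y\cdot\zeta_s=-d/2 \tag{5.1}$$
has a solution. It is enough to show that (5.1) has no solution when $s$ is a positive integer, and has one for some algebraic $s$.

*Step 2. We exclude integer values.* Suppose $y$ solves (5.1), and write $\zeta=\zeta_s$ and $e=e(s)$. The class $\alpha=y|_A$ is non-zero, since $\alpha\cdot\zeta=-d/2$. Take $\lambda,t$ as in Lemma 4.6(1).

Squaring $\lambda\alpha=\zeta+t^2f$ gives $d+2t^2e=0$. In particular $e\ne0$. Intersecting the same equation with $\zeta$ gives
$$-\lambda d/2=d+t^2e=d/2,$$
so $\lambda=-1$. Intersecting it with $f$ then gives $\alpha\cdot f=-e$. Hence $e^2$ is $16t^2$ or $64t^2$, that is,
$$e^3\in\{-8d,-32d\}.$$
This is impossible when $s$ is an integer, as then $e>0$.

*Step 3. We find an algebraic value.* Since the polynomial $e$ is not constant, there is an algebraic number $\theta$ with $e(\theta)^3=-8d$. Put
$$t=-e(\theta)/4,\qquad\lambda=-1,\qquad\alpha=-(\zeta_\theta+t^2f).$$
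Then $t^2e(\theta)=-d/2$. It follows that $\alpha^2=0$, $\alpha\cdot f=4t$ and $\alpha\cdot\zeta_\theta=-d/2$. Lemma 4.6(2) now provides a solution of (5.1). ∎

### 5.3. Projective bundles

In this subsection $m=1$. Let $\mathcal L$ be the pullback to $A$, by the second projection, of a line bundle of degree two on $E$. It has class $2f$ and is generated by two sections. Define $\mathcal E$ by the exact sequence
$$0\to\mathcal E\to\mathcal O_W^{\oplus2}\to\mathcal L\to0.$$
Since $A$ is a Cartier divisor on $W$, the sheaf $\mathcal E$ is locally free of rank two. It is trivial outside $A$, and it has $c_1=-F$ and $c_2=2f$.

Put $Y=\mathbb P(\mathcal E)$. This is a rational fourfold with $\mathbb Q$-factorial terminal singularities.

Being trivial near $\ell_k$, the bundle $\mathcal E$ induces vector bundles on $V_k$ and $W_k^+$. The morphism $Y\to\mathbb P_{V_k}(\mathcal E)$ contracts exactly the curves $\ell_k\times\{\mathrm{pt}\}$, on which $K_Y$ has degree $-\frac12$. So it is a flipping contraction. Its flip is
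$$Y_k=\mathbb P_{W_k^+}(\mathcal E)\simeq\mathbb P_{W^+}(\gamma^k_*\mathcal E),$$
and $Y_k\to W^+$ is a Mori fibre space.

**Proposition 5.4.** *The quartic forms of the $Y_k$ belong to a family satisfying the assumptions of Lemma 3.4.*

*Proof.* This time put $\zeta_k=\gamma^k_*f$, which is again a polynomial in $k$. On $A$ we have $\zeta_k^2=0$ and $\zeta_k\cdot f=4k^2$.

Let $\xi$ be the tautological class, so that $H^2(Y_k,\mathbb Z)=H^2(W^+,\mathbb Z)\oplus\mathbb Z\xi$. Put $\eta=\xi+\frac12F$. The relations $\xi^2+F\xi+2\zeta_k=0$ and $F^2=0$ give $\eta^2=-2\zeta_k$. Therefore the quartic form of $Y_k$ is the value at $s=k$ of
$$\Phi_s(y+u\eta)=4u\,y^3-8u^3\,y\cdot\zeta_s.$$

The part of the singular locus lying in $u=0$ is given by $y^3=0$, independently of $s$. The singular points with $u=1$ are the solutions of
$$3y^2=2\zeta_s,\qquad y^3=6\,y\cdot\zeta_s. \tag{5.2}$$

Suppose (5.2) has a solution for an integer $s=k\ge1$. After rescaling $y$ we have $y^2=\zeta_k$. Take $\alpha,\lambda,t$ as in Lemma 4.6(1). Squaring $\lambda\alpha=\zeta_k+t^2f$ gives $8k^2t^2=0$. So $t=0$, and hence $\alpha\cdot f=0$. But then $4k^2=\zeta_k\cdot f=\lambda\,\alpha\cdot f=0$, a contradiction.

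For $s=0$ we have $\zeta_0=f$. Apply Lemma 4.6(2) with $\zeta=\frac23f$, $\alpha=f$, $\lambda=\frac23$ and $t=0$. The resulting class satisfies $3y^2=2f$ and $y\cdot f=0$. Thus $y^3=0$ as well, and $y$ solves (5.2). So we can take $\theta=0$. ∎

### 5.5. Kodaira dimension two

To reach Kodaira dimension two we pass to a double cover, and we argue with degrees instead of cubic forms.

**Proposition 5.6.** *There is a projective threefold $X$ with terminal quotient singularities and $\kappa(X)=2$, together with sequences of flips $X\dashrightarrow X_k$, such that the $X_k$ do not form a bounded family.*

*Proof.* Take $m=8$.

*Step 1. We find a rational map to a surface which contracts every $\ell_k$.* Blow up $E\times C$ at $(o_1,c)$ and $(o_2,c)$, and let $B_1$ be the quotient by $G$. Let $\Gamma\subset B_1$ be the image of the birational transform of $E\times\{c\}$. The quotient map is ramified to order four along the two exceptional curves, so $\Gamma^2=-\frac12$ and $K_{B_1}\cdot\Gamma=-1$. Hence there is a morphism $B_1\to B$ to a projective surface contracting $\Gamma$ to a point $b$.

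Forgetting the second factor of $A$ gives a rational map $W\dashrightarrow B_1$ with general fibre $E$. We claim that it is a morphism near $\ell_k$. This needs checking only at the points $\ell_k\cap P_j$.

Take linear coordinates $z_1,z_2,w$ centred at the corresponding fixed point of $A\times C$. Since $\ell_k$ comes from a graph over the first factor, it passes through the chart of the blowup with coordinates $(z_1,z_2/z_1,w/z_1)$. On this chart the map is the projection to $(z_1,w/z_1)$. This proves the claim. Thus $W\dashrightarrow B$ is a morphism near each $\ell_k$, and it maps $\ell_k$ to $b$.

*Step 2. We construct $X$ and the flips.* Let $B'\to B$ be the double cover branched along a general, sufficiently ample divisor. Then $B'$ is of general type, and the cover is étale over $b$.

Let $W'$ be the normalisation of $W$ in $\mathbb C(W)\otimes_{\mathbb C(B)}\mathbb C(B')$. Put $Z=E\times\{0\}\subset A$. There is an open set $U\subset W\setminus Z$, containing all the $\ell_k$, over which $W'\to W$ is étale.

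Blow up an ideal on $W'$ which is trivial over $U$, chosen so that the result $X$ is smooth outside the preimage of $U$ and maps to $\mathrm{Bl}_ZW$. This is possible because the singularities over $U$ are isolated. Then $X$ has terminal quotient singularities. It is birational to an elliptic fibration over $B'$, so $\kappa(X)\le2$. Subadditivity of Kodaira dimension in relative dimension one [Vi] gives $\kappa(X)\ge\kappa(B')=2$.

The preimage of $\ell_k$ in $X$ consists of two disjoint copies of $\ell_k$. They are contracted by a projective morphism, whose target is obtained by normalising $V_k$ in $\mathbb C(X)$ and blowing up the same ideal. The MMP over this target flips both curves. Call the result $X_k$. It has a generically finite morphism
$$\pi_k\colon X_k\to\mathrm{Bl}_ZW_k^+$$
which is étale over the flipped curve.

*Step 3. Assuming boundedness, we bound intersections of fibre components.* Suppose each $X_k$ has a very ample divisor $H_k$ with $H_k^3$ bounded. Then the genus of a curve section is bounded, so $K_{X_k}\cdot H_k^2$ is bounded from above.

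Since $W$ is terminal, Lemma 4.2 shows that $K_{X_k}-2F$ is pseudo-effective, where $F$ now denotes the fibre class of $X_k\to\mathbb P^1$. So all components of fibres have bounded degree.

Let $D\ne D'$ be two such components. There is a hypersurface of degree $\deg D$ containing $D$ but not $D'$, hence
$$0\le D\cdot D'\cdot H_k\le\deg D\cdot\deg D'.$$
As $D\cdot F\equiv0$, the number $D^2\cdot H_k$ is bounded too.

Let $R$ be the exceptional divisor of $\mathrm{Bl}_ZW_k^+\to W_k^+$. The pullbacks of $R$ and of $P_1+P_2$ to $X_k$ are combinations of fibre components with coefficients independent of $k$. By the projection formula, the numbers
$$R^2\cdot\pi_{k*}H_k\qquad\text{and}\qquad(P_1+P_2)^2\cdot\pi_{k*}H_k$$
are bounded.

*Step 4. We derive a contradiction.* The normal bundle of $Z$ is trivial, so $R^2\equiv-f$. By (4.1) and (4.2), on $W_k^+$ we have
$$(P_1+P_2)^2\equiv-4L_1-4L_2-16\ell_k=-4f_k.$$
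Here $f$ and $f_k$ are represented in a general fibre, which is a copy of $A$.

Let $\alpha_k$ be the restriction of $\pi_{k*}H_k$ to such a fibre. It is a big integral divisor on an abelian surface, so it is ample and $\alpha_k^2\ge2$. By Step 3, $\alpha_k\cdot(f+f_k)$ is bounded. But the Hodge index theorem gives
$$\big(\alpha_k\cdot(f+f_k)\big)^2\ge\alpha_k^2\,(f+f_k)^2\ge16k^2,$$
a contradiction. ∎

### 5.7. Proofs of 1.1, 1.2 and 1.3

The varieties constructed in 5.1 and 5.3 have $H^1(-,\mathbb Q)=0$ by Lemma 4.2, so (3.1) applies to them. The product of any of our flips with a smooth variety is again a flip of varieties with terminal quotient singularities.

*Proof of Theorem 1.3.* Take $X$ as in 5.1, with $m=1,4,8$ respectively. Apply Lemma 4.2, Proposition 5.2 and Lemma 3.4. ∎

*Proof of Theorem 1.1.* Take $Y$ as in 5.3, and let $X$ be a resolution of $Y\times\mathbb P^{n-4}$. Then $X$ is rational. By Lemma 3.2, an MMP on $X$ reaches $Y\times\mathbb P^{n-4}$. One further flip gives the Mori fibre space
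$$Y_k\times\mathbb P^{n-4}\to T:=W^+\times\mathbb P^{n-4},$$
which is a $\mathbb P^1$-bundle. By Proposition 5.4, Lemma 3.4 and (3.1), the total spaces have infinitely many homotopy types. ∎

*Proof of Theorem 1.2.* Write $\kappa=\kappa_0+\kappa(N)$, where $N$ is a smooth projective variety of dimension $n-3$ and $\kappa_0\in\{-\infty,0,1,2\}$. We choose $\kappa_0\le1$ if $\kappa\le n-2$.

Let $X'\dashrightarrow X_k$ be the threefolds of Kodaira dimension $\kappa_0$ constructed in 5.1 or in Proposition 5.6. Let $X$ be a resolution of $X'\times N$. Then $\kappa(X)=\kappa$, and $X_k\times N\in\mathcal S(X)$ for every $k$ by Lemma 3.2.

If $\kappa_0\le1$, these products have infinitely many homotopy types, by Proposition 5.2, Lemma 3.4 and (3.1).

Let $\kappa_0=2$, and suppose the products are bounded. Take very ample divisors $H_k$ on them with $H_k^n$ bounded. The threefold $X_k$ is birational to an elliptic fibration over $B'$, and $N$ is of general type. Fix an ample divisor $H_N$ on $N$ and $\epsilon>0$ such that $K_N-\epsilon H_N$ is pseudo-effective. Then $K_{X_k\times N}-\epsilon H_N$ is pseudo-effective, so $H_N\cdot H_k^{n-1}$ is bounded, as in Step 3 above.

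The numbers $H_N^j\cdot H_k^{n-j}$ form a log-concave sequence by the Hodge index inequalities. Hence $H_N^{n-3}\cdot H_k^3$ is bounded. So the fibres $X_k$ of the projections to $N$ have bounded degree, contradicting Proposition 5.6. ∎
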